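\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dalt}{\operatorname{dalt}}
\newcommand{\FF}{\mathbb F_5}
\newcommand{\RR}{\mathbb R}

\title[Turaev genus one and large dealternating number]{Knots of Turaev genus one with arbitrarily large dealternating number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Turaev genus and the dealternating number both measure how far a knot is from being alternating. Abe and Kishimoto proved that the first is at most the second. We consider the question of how large the difference can be, and construct hyperbolic knots of Turaev genus one whose dealternating numbers grow linearly with their crossing numbers. It follows that mutation can change the dealternating number by an arbitrarily large amount. The proof shows that in a diagram with few dealternators, a large family of Conway spheres forces visible alternating tangles, even when the spheres themselves are hidden.
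\end{abstract}

\maketitle

\section{Overview}

We begin with the two invariants to be compared.

The \textit{dealternating number} $\dalt(K)$ of a knot $K$ is the least $m$ such that some diagram of $K$ becomes alternating when $m$ of its crossings are changed. These crossings are the \textit{dealternators}. The invariant is due to Adams et al.\ \cite{Adams}, who call $K$ \textit{almost alternating} if $\dalt(K)=1$. The \textit{Turaev genus} $g_T(K)$ is the minimum of $(2+c-s_A-s_B)/2$ over all diagrams of $K$, where $c$ counts crossings and $s_A,s_B$ count the circles of the all-$A$ and all-$B$ states \cite{Turaev, DFKLS}. Both invariants vanish exactly on alternating knots.

Abe and Kishimoto showed that $g_T\le\dalt$ \cite{AK}. Lowrance compared several such distances and proved that many of their differences are unbounded, but $\dalt-g_T$ was left open \cite{Lowrance}. The case $g_T=1$ appears as an open question in \cite{AL, LS}, and Kim records the conjecture that $\dalt=1$ in this case, proving it for inadequate prime links \cite{Kim}. Armond and Lowrance showed that every link of Turaev genus one has an almost alternating mutant \cite{AL}. Hence a lower bound that is invariant under mutation cannot separate the two invariants there.

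We prove that the dealternating number is not bounded by any function of the Turaev genus. There are hyperbolic knots $K_n$ of Turaev genus one, with at most $10n+1$ crossings, for which $\dalt(K_n)$ grows linearly in $n$ (Theorem \ref{Main}). Since $\dalt$ never exceeds half the crossing number, no faster growth is possible. As a consequence, mutation changes $\dalt$ by arbitrarily large amounts (Corollary \ref{Mutants}).

Our starting point is an idea of Hass, Thompson and Tsvietkova \cite{HTT}. They showed that a Conway sphere hidden in an alternating diagram cuts the diagram into visible sub-tangles, and that one of these is bounded by a Conway sphere unless the link is pseudo-Montesinos. We look for such sub-tangles in an arbitrary diagram. The difficulty is that a hidden sphere can now have any number of saddles, and the diagram can have any number of superfluous crossings. This happens already with one dealternator, as Tsukamoto's diagrams of the unknot illustrate \cite{Tsukamoto}.

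Two tools deal with this. One is Menasco's standard position \cite{Menasco}, with the observation from \cite{Adams} that an innermost curve without punctures must surround a non-alternating edge. A count in the manner of Kneser and Haken then shows that, inside most spheres of a large family, the crossings lie in alternating tangles with boundedly many ends. (Compare the use of parallel pieces in \cite{Lackenby}.) The other tool is the Tait graph, viewed as an electrical network as in \cite{BSST}. Its cuts and flows describe the double branched cover, as in \cite{Greene}. Dealternators impose few linear conditions on this network, so an energy inequality holds inside most of the spheres. That inequality controls the superfluous crossings.

Section \ref{Prelim} defines the knots and collects the results we quote. Section \ref{Result} states the main theorem and reduces it to a visibility statement, which is proved in Sections \ref{Pieces} and \ref{Currents}.

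\section{Sums of tangles and standard position}\label{Prelim}

Unless we say otherwise, tangles have four ends. A \textit{Conway sphere} for $K$ is a sphere that meets $K$ in four points and is incompressible in $S^3-K$. We write $\Sigma(\cdot)$ for the double branched cover of a link or tangle.

The sum $R+R'$ places two tangles side by side. The link $\widehat R$ is formed by joining the two left ends of $R$ and joining the two right ends. Thus $\widehat{R+R'}=\widehat R\,\#\,\widehat{R'}$. More generally, if a tangle $Y$ lies between two twice-punctured disks, then $\widehat Y$ is formed by joining the two punctures within each disk.

Let $T$ be the alternating tangle made of a horizontal twist with two crossings, placed above a horizontal twist with three crossings. Then $\widehat T$ is a $(2,5)$-torus knot, and $\Sigma(T)$ is a trefoil exterior. In particular $T$ is not rational. Let $T_i$ be $T$ for odd $i$ and its mirror image for even $i$. Define $K_n$ to be the cyclic sum of
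$$T_1,\ T_2,\ \dots,\ T_{2n}\quad\text{and one more crossing.}$$
Each $T_i$ joins its top two ends and joins its bottom two ends, so $K_n$ is a knot.

A \textit{run of length $j$}, where $1\le j<2n$, is the sum of $j$ cyclically consecutive $T_i$, including the extra crossing if it lies among them. The \textit{standard disks} of a run are the twice-punctured disks between its summands and at its two ends.

\begin{lemma}\label{Structure} Let $n\ge2$.
\begin{enumerate}
\item $K_n$ is hyperbolic, hence prime, and $\Sigma(K_n)$ is irreducible.
\item Up to isotopy, the Conway spheres for $K_n$ are the boundaries of the runs.
\item Consider disjoint twice-punctured disks in a run of length at least two, whose boundaries separate the four ends into pairs. If the disks are not all boundary parallel, they can be isotoped to standard disks.
\end{enumerate}
\end{lemma}

These are instances of the theory of Bonahon and Siebenmann \cite{BS87, BS}; see also \cite{FG} for hyperbolicity. Give $K_n$ cone angle $\pi$. The spheres $\partial T_i$ cut this orbifold into Seifert fibered pieces with incompressible boundary, and the fibers do not match along them. So they form the characteristic splitting. Parts (2) and (3) say that essential Euclidean suborbifolds can be made vertical in the pieces. In the situation of (3), the tangle $Y$ between two of the disks is a product or a run. Accordingly $\widehat Y$ is the unknot or the connected sum of the corresponding knots $\widehat T_i$.

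\begin{remark}\label{Alternating}
A connected diagram is \textit{prime} if no circle meeting it twice has crossings on both sides. If it has at least two crossings, this means that its Tait graphs are 2-connected. A prime alternating diagram with at least two crossings represents a nontrivial prime link \cite{Menasco}. By the flyping theorem \cite{MT}, the only such diagram of a $(2,5)$-torus knot is the usual one. Its Tait graphs are a 5-cycle and five parallel edges.
\end{remark}

Let $D$ be any diagram of $K_n$ on a sphere $Q$. Following \cite{Menasco}, put a bubble at each crossing. Let $S^2_\pm$ be the spheres obtained from $Q$ by passing over the upper or lower hemispheres, and let $B_\pm$ be the balls above $S^2_+$ and below $S^2_-$. A union $F$ of disjoint Conway spheres can be made to meet the bubbles in saddles. We call the components of $F\cap S^2_\pm$ \textit{curves}.

\begin{lemma}[{Menasco \cite[Lemma 1]{Menasco}}]\label{Standard} After an isotopy of $F$:
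\begin{enumerate}
\item every component of $F\cap B_\pm$ is a disk;
\item every curve meets a bubble or has a puncture;
\item no curve meets a bubble in more than one arc.
\end{enumerate}
\end{lemma}

We recall why this does not require $D$ to be alternating. Minimize the number of saddles, and then the number of curves. Incompressibility gives (1) and (2). If (3) fails, some curve contains two adjacent arcs of one hemisphere. If they lie on different saddles, pushing a band of $F$ into the bubble removes both saddles. If they lie on the same saddle, a loop of $F$ through that saddle bounds a disk meeting $K_n$ once. The loop also bounds a once-punctured disk in $F$. Exchanging the two disks removes the saddle, and this is an isotopy because $K_n$ is prime.

\section{Dealternating numbers of the knots $K_n$}\label{Result}

We can now state our result.

\begin{theorem}\label{Main}
There is a constant $\kappa>0$ such that
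$$g_T(K_n)\le 1\qquad\text{and}\qquad \dalt(K_n)\ge \kappa n-1$$
for all $n\ge2$. In particular, there are hyperbolic knots of Turaev genus one with arbitrarily large dealternating number.
\end{theorem}

Say that a diagram has a \textit{visible alternating sum} if it is a cyclic sum of four tangle diagrams $R_1,R_2,R_3,R_4$, where $R_1+R_2$ is alternating and the determinant of each $\widehat R_i$ is divisible by $5$. The theorem will follow from two propositions. The first uses the alternation between $T$ and its mirror image.

\begin{proposition}\label{NoSum}
No prime diagram of $K_n$ has a visible alternating sum.
\end{proposition}

\begin{proof}
Suppose one does, and put $R=R_1+R_2$ and $R'=R_3+R_4$. The manifold $\Sigma(\widehat R_1)\,\#\,\Sigma(\widehat R_2)$ is a Dehn filling of $\Sigma(R)$, so $\dim H_1(\Sigma(R);\FF)\ge2$. The same holds for $R'$. Hence neither $\Sigma(R)$ nor $\Sigma(R')$ is the exterior of a knot in $S^3$. A compressible torus in the irreducible manifold $\Sigma(K_n)$ bounds a solid torus or lies in a ball. Therefore $\partial R$ is a Conway sphere, and $R$ is a run of length at least two.

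Take the Tait graph in which the regions $s,t$ above and below $R$ are vertices. Write the diagram $R$ as a sum of as many tangles with crossings as possible. The disk between $R_1$ and $R_2$ is not boundary parallel, so Lemma \ref{Structure}(3) applies to the disks between the summands. Each summand $U$ is thus a product or a run.

If $U$ is not a single crossing, its Tait graph is still 2-connected after $s$ and $t$ are identified. Then $\widehat U$ is nontrivial and prime by Remark \ref{Alternating}, so $U$ is one of the $T_i$. The Tait graph of $\widehat U$ cannot be a 5-cycle, since $U$ would then be rational. So it consists of five parallel edges. As $R$ is alternating, all these knots $\widehat U$ have the same handedness. But $R$ contains two consecutive $T_i$, and their closures have opposite handedness.
\end{proof}

\begin{proposition}\label{Sum}
There is an integer $M\ge2$ with the following property. If a prime diagram $D$ of $K_n$ has $m$ dealternators and $\lfloor 2n/M\rfloor>12m+2$, then $D$ has a visible alternating sum.
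\end{proposition}

We postpone its proof and first draw the conclusions.

\begin{proof}[Proof of Theorem \ref{Main}]
In one of the two extreme states, $T$ becomes two horizontal arcs and one circle. In the other it becomes two vertical arcs and three circles. For the mirror image the states are exchanged. So the defining diagram of $K_n$ has $10n+1$ crossings, and its extreme states have $5n$ and $5n+1$ circles. This gives $g_T(K_n)\le1$.

Take a diagram with $m=\dalt(K_n)$ dealternators. Since $K_n$ is prime, we can delete trivial summands until the diagram is prime. This does not change the checkerboard type of any remaining crossing, so it creates no dealternators. The two propositions give $\lfloor 2n/M\rfloor\le12m+2$. We may therefore take $\kappa=1/(6M)$.
\end{proof}

\begin{corollary}\label{Mutants}
There are almost alternating knots with mutants of arbitrarily large dealternating number.
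\end{corollary}

\begin{proof}
For large $n$ the knot $K_n$ has Turaev genus one. Every such knot is a mutant of an almost alternating knot \cite[Corollary 1.3]{AL}.
\end{proof}

The rest of the paper proves Proposition \ref{Sum}. The integer $M$ will be chosen at the very end, and no other constant depends on it. Put $K=K_n$ and $k=\lfloor 2n/M\rfloor$. Choose disjoint runs $N_1,\dots,N_k$ of length $M$, and isotope them so that $F=\bigcup\partial N_i$ satisfies Lemma \ref{Standard}.

\section{The diagram inside a hidden sphere}\label{Pieces}

A crossing is \textit{free} if its bubble misses $F$. Remove from $Q$ the bubbles of all other crossings, and cut what remains along $F$. We call the resulting surfaces \textit{pieces}.

The boundary of a piece $\Pi$ consists of arcs or circles of $F$, together with arcs of equators of bubbles. We call the latter \textit{sides}. A side is \textit{over} if it meets the overstrand of its bubble, \textit{under} if it meets the understrand, and \textit{plain} otherwise. Let $a,b,c$ be the numbers of over, under and plain sides of $\Pi$. An \textit{end} of $\Pi$ is a point where $D$ leaves $\Pi$, either through a side or at a puncture of $F$. Define two indices
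$$i_+(\Pi)=\chi(\Pi)-\frac{a+c}{2},\qquad i_-(\Pi)=\chi(\Pi)-\frac{b+c}{2}.$$

The saddles in a bubble cut its upper hemisphere into \textit{strips} and two \textit{caps}. The caps are attached to the under sides. The middle strip joins the two over sides, and every other strip joins two plain sides. Hence $\sum_\Pi i_+(\Pi)=\chi(S^2_+)=2$. The lower hemispheres are described in the same way, with over and under exchanged, and $\sum_\Pi i_-(\Pi)=2$.

Call a run $N_i$ \textit{good} if the following hold.
\begin{itemize}
\item None of its pieces contains a dealternator or a whole non-alternating edge of $D$.
\item The negative numbers among the indices $i_\pm$ of its pieces add up to at least $-48$.
\end{itemize}

\begin{lemma}\label{Good}
A piece with a positive index has a puncture on its boundary or contains a whole non-alternating edge. More than $m+1$ of the runs are good.
\end{lemma}

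\begin{proof}
Suppose $i_+(\Pi)>0$, so that $\Pi$ is a disk with $a+c\le1$. If $a+c=1$, both edges of the adjacent strip lie on one curve, contrary to Lemma \ref{Standard}(3). So $a=c=0$ and $i_+(\Pi)=1$. If $\Pi$ has no puncture and only alternating edges, counting the over and under ends of its edges gives $b=a=0$. Then $\partial\Pi$ violates Lemma \ref{Standard}(2). The argument for $i_-$ is the same.

There are $4k$ punctures, each on at most two pieces, and at most $4m$ non-alternating edges. So for each sign the positive indices add up to at most $8k+4m\le12k$. The negative indices of both signs therefore add up to at least $-24k$. At most $k/2$ runs fail the second condition, and at most $5m$ fail the first. Finally, $k/2-5m>m+1$.
\end{proof}

A piece is \textit{regular} if it is a disk with $a+c=b+c=2$ that has no punctures and no crossings. Otherwise it is \textit{irregular}.

\begin{lemma}\label{Ends}
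The irregular pieces of a good run $N$ have at most $500$ sides in all.
\end{lemma}

\begin{proof}
At most $4$ pieces of $N$ have a puncture, and at most $96$ have a negative index. Let $\Pi$ be any other irregular piece. Both its indices vanish, by Lemma \ref{Good}. It is not an annulus without sides, by Lemma \ref{Standard}(2). So it is a disk with $a+c=b+c=2$, and it contains a crossing. Since $D$ is prime, $\Pi$ has more than two ends. Thus $a=b=2$ and $c=0$. The over and under sides alternate around $\Pi$, because its edges are alternating.

The union of $\Pi$ with its four caps is a disk properly embedded in $N$. A regular neighborhood of this disk and of its crossings is a tangle $Y$, lying between two disks $\Delta_+$ and $\Delta_-$. The two overstrands puncture $\Delta_+$, and the two understrands puncture $\Delta_-$. We obtain a diagram of $\widehat Y$ by replacing everything outside $\Pi$ with one crossing, and this diagram is prime and alternating. By Remark \ref{Alternating}, $\widehat Y$ is nontrivial and prime. Moreover, if $\widehat Y$ is a $(2,5)$-torus knot then $Y$ is rational.

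By parity, $\partial\Delta_+$ has an even number of punctures of $\partial N$ on each side. There are three cases.

\textit{Case 1: $\partial\Delta_+$ bounds an unpunctured disk in $\partial N$.} Then $\widehat Y$ is a connected summand of $K$ contained in $N$. This is impossible, since $K$ is prime and $\partial N$ is a Conway sphere.

\textit{Case 2: $\partial\Delta_+$ separates the punctures into pairs, and one of $\Delta_\pm$ is not boundary parallel.} By Lemma \ref{Structure}(3), $Y$ is a product or a run. Since $\widehat Y$ is nontrivial and prime, $Y$ is a single $T_i$ and $\widehat Y=\widehat T_i$. Then $Y$ is rational, a contradiction.

\textit{Case 3: both disks are boundary parallel.} They are parallel to opposite halves of $\partial N$, since $Y$ is not a product. So $\partial Y$ is parallel to $\partial N$. The rest of $N$ consists of two trivial tangles, and these contain no Conway sphere. This case therefore occurs for at most one piece.

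We have found at most $101$ irregular pieces. Each has at most $4-2i_+-2i_-$ sides, so there are at most $404+96$ sides.
\end{proof}

Put $C=1010$. Let $N$ be a good run, and let $E$ be the set of free crossings in $N$. All of them lie in irregular pieces, and these pieces have at most $504$ ends. The vertical arc between the two strands at a crossing $e\in E$ lifts to a knot $\gamma_e$ in $\Sigma(N)\subset\Sigma(\widehat N)$. Since $\widehat N$ is a connected sum of $M$ torus knots of determinant $5$, we have $H_1(\Sigma(\widehat N))\cong\FF^M$. The next lemma says that the free crossings carry almost all of this group.

\begin{lemma}\label{Span}
The classes of the knots $\gamma_e$, $e\in E$, span a subspace of codimension at most $C$ in $H_1(\Sigma(\widehat N))$.
\end{lemma}

\begin{proof}
Let $\alpha\in H^1(\Sigma(N);\FF)$ vanish on every $\gamma_e$. It suffices to show that at most $C$ further linear conditions force $\alpha=0$.

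View $\alpha$ as a Fox $5$-coloring, that is, as a flat bundle of affine lines over $\FF$ on $N-K$ in which meridians act by reflections. The class vanishes exactly when the bundle has a flat section. The first condition we impose is that $\alpha$ vanish on $\partial\Sigma(N)$, which accounts for two linear conditions. The bundle then has a unique flat section over $\partial N-K$.

Each component of $N\cap B_\pm$ is a ball, over which we trivialize the bundle. Every curve on its boundary gets a color from the section over $\partial N$. Every edge of $D$ on its boundary gets a color, the fixed point of its meridian. Call a piece \textit{constant} if all its edges and boundary curves have the same color as seen from $B_+$. This means that the section over $\partial N$ extends over a neighborhood of the piece, so it is equivalent to the same condition from $B_-$.

Since $\alpha(\gamma_e)=0$, the strands at each free crossing have one color. So each component of $D\cap\Pi$ has one color. The irregular pieces contain at most $504$ such components, and have at most $504$ boundary arcs or circles on $F$. Thus at most $1008$ more linear conditions make every irregular piece constant.

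Suppose a regular piece $\Pi$ is joined to a constant piece by a strip, say an upper one. The two curves along the strip have the same color $x$. Since $a+c=2$, they contain all the arcs of $F$ in $\partial\Pi$. Each edge in $\Pi$ is alternating, so it runs to an over side. The top saddle there passes under the edge from one of the two curves to the other. The color $z$ of the edge therefore satisfies $2z=x+x$, and $\Pi$ is constant. A lower strip is treated in the same way.

Since $N$ is connected, its pieces are connected to one another by strips. Hence all pieces are constant, and the sections fit together over $N-K$. So $\alpha=0$.
\end{proof}

\section{Currents in the Tait graph}\label{Currents}

Let $G$ be a Tait graph of $D$. Its vertices are the black regions, its faces are the white regions, and its edges are the crossings, oriented arbitrarily. A function on the edges is \textit{balanced} at a region if its signed sum over the edges at that vertex, or around that face, is zero. It is a \textit{flow} if it is balanced at all black regions, and a \textit{cut} if it is balanced at all white regions. Flows and cuts are orthogonal complements.

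We use the following form of the Goeritz description of $\Sigma(K)$. A small ball around a crossing $e$ lifts to a solid torus with core $\gamma_e$. The arcs of its equator in white and in black regions lift to two longitudes. If $\xi$ is a real first cohomology class defined on the boundary of this solid torus, let $V_e$ and $I_e$ be its values on these longitudes. The signs can be chosen so that:
\begin{itemize}
\item $V$ is balanced at each white region over which $\xi$ is defined, and $I$ is balanced at each such black region;
\item the value of $\xi$ on the meridian of $\gamma_e$ is $V_e-I_e$, except at a dealternator, where it is $V_e+I_e$.
\end{itemize}
Indeed, $\xi$ is given by assigning numbers to regions, an edge of $D$ being colored by the sum of the two adjacent numbers. Then $V_e$ and $I_e$ are the differences across $e$ of the black and of the white numbers.

Let $N$ be a good run with free crossings $E$. The manifold $\Sigma(\widehat N)$ is a rational homology sphere. So for each $u\in\RR^E$ there is a unique class $\xi_u$ on $\Sigma(\widehat N)-\bigcup_{e\in E}\gamma_e$ with meridian values $u$. Define a matrix $A$ by
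$$V(\xi_u)=Au,\qquad\text{so that}\qquad I(\xi_u)=Au-u.$$
Up to an overall sign, $A$ is the rational linking matrix of the framed knots $\gamma_e$. Hence $A$ is symmetric and $5A$ is an integer matrix. The linking form on $\FF^M$ is nondegenerate, so Lemma \ref{Span} gives
\begin{equation}\label{Rank}
\operatorname{rank}(5A\bmod 5)\ge M-2C.
\end{equation}

Call a region a \textit{hub} if it is incident to a crossing of $E$ but is not contained in $N$. By Lemma \ref{Standard}(2), a hub is adjacent to an end of an irregular piece. So there are at most $C$ hubs. Extending vectors on $E$ by zero, we see that $Au$ is balanced at every white region that is not a hub. Likewise $Au-u$ is balanced at every black region that is not a hub.

So far the entries of $A$ could be arbitrarily large. We bound them by comparing many runs.

\begin{lemma}\label{Energy}
For some good run, $\|Au\|^2\le\langle Au,u\rangle$ for all $u\in\RR^E$.
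\end{lemma}

\begin{proof}
Otherwise Lemma \ref{Good} provides $m+2$ good runs, with matrices $A_j$ and vectors $u_j$ such that $\|A_ju_j\|^2>\langle A_ju_j,u_j\rangle$.

The manifold $\Sigma(K)$ is obtained from $P\times S^1$, with $P$ a planar surface, by attaching the covers of these runs and of the remaining summands. The class $\xi_{u_j}$ vanishes on the fiber $S^1$, because the fiber is the filling slope that produces $\Sigma(\widehat N_j)$. Take the classes $\lambda_j\xi_{u_j}$ over the chosen runs, and zero over the other summands. They extend over $P\times S^1$ provided that their values on the components of $\partial P$ add up to zero. This is one linear condition on $\lambda\in\RR^{m+2}$.

The extended class defines a cut $V$ and a flow $I$ on all of $G$. Require also that $V$ vanish at the $m$ dealternators. Some $\lambda\neq0$ satisfies these $m+1$ conditions. The meridian values are zero outside the chosen runs and at all crossings that are not free. So $I$ also vanishes at the dealternators, and $V-I=\sum\lambda_ju_j$ on every edge. Since $\langle V,I\rangle=0$,
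$$\sum\lambda_j^2\langle A_ju_j,u_j\rangle=\langle V,V-I\rangle=\|V\|^2\ge\sum\lambda_j^2\|A_ju_j\|^2.$$
This contradicts the choice of the $u_j$.
\end{proof}

We need one fact about networks whose currents are multiples of $1/5$. Graphs whose critical groups have small exponent are studied in \cite{Gaudet}.

\begin{lemma}\label{Block}
Let $H$ be a planar graph and $\pi$ the orthogonal projection onto its cuts. Let $e$ be an edge with $0<\langle \pi e,e\rangle<1$, and let $B$ be the support of $\pi e$. If $5\pi f$ is integral for every $f\in B$, then $B$ is a block of $H$. Its number of spanning trees is divisible by $5$.
\end{lemma}

\begin{proof}
We may assume that $H$ is the block containing $e$. By Kirchhoff's formula, $\langle\pi e,e\rangle$ is the proportion of spanning trees that contain $e$. This gives the last assertion. Planar duality replaces $\pi$ by $1-\pi$, so we may assume $\langle\pi e,e\rangle=d/5$ with $d=1$ or $2$.

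Let $s,t$ be the ends of $e$. Then $5\pi e$ is the gradient of an integer potential $\phi$ with $\phi(s)=0$ and $\phi(t)=d$. It is harmonic at all other vertices and carries total current $5$. Since $H$ is 2-connected, $0<\phi<d$ at all other vertices. If $d=1$, there are no other vertices and we are done.

Let $d=2$. Every other vertex $v$ has $\phi(v)=1$, so it has the same number $n_v$ of edges to $s$ and to $t$. Counting the current at $s$ gives $\sum n_v\in\{1,3\}$. If only one $n_v$ is nonzero, then 2-connectivity leaves no further vertex, and $B=H$.

Suppose instead that at least two are nonzero, so that $\sum n_v=3$. Choose $v$ with $n_v>0$ and an edge $f$ from $s$ to $v$. Exchanging $s$ and $t$ is an automorphism of $H$. Hence $\pi f$ is the gradient of $\phi/10+\psi$, where $\psi\ge0$ vanishes at $s$ and $t$ and carries a unit current between $v$ and $\{s,t\}$. If $n_w>0$, integrality gives $\psi(w)\in\{1/10,3/10,\dots\}$, and the maximum principle gives $\psi(w)<\psi(v)$ for $w\ne v$. Therefore
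$$1=\sum_w 2n_w\psi(w)\ge\frac{6}{10}+\frac{4n_v}{10}.$$
It follows that $n_v=1$, and that $\psi(w)=1/10$ for the other vertices with $n_w>0$.

This holds for each choice of $v$, so there are exactly three such vertices. Following increasing values of $\psi$, we can join any two of them by a path that avoids $s$, $t$ and the third. But in a plane embedding, two of the three are separated by the triangle formed by $e$ and the third. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sum}]
Fix a good run as in Lemma \ref{Energy}, and write $a_{ef}=5A_{ef}$. Taking $u=e$ in that lemma gives
$$\sum_{f\neq e}a_{ef}^2\le a_{ee}(5-a_{ee})\le6.$$
Call $e$ and $f$ \textit{neighbors} if $a_{ef}\ne0$. Each crossing has at most six neighbors other than itself. Call $e$ \textit{fractional} if $0<a_{ee}<5$. The other columns of $A$ are integral, so by \eqref{Rank} there are at least $M-2C$ fractional crossings. For each of them, let $X(e)$ be the set of crossings within two neighbor steps of $e$. This set has at most $43$ elements, and meets a bounded number of the other sets $X(e')$.

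\smallskip
\textit{Step 1: many identical clusters.} Put $r=2C+4$. Apply the sunflower lemma of Erd\H os and Rado \cite{ER} to the sets of regions incident to disjoint sets $X(e)$, and then apply the pigeonhole principle. If $M$ exceeds a constant depending only on $C$, we obtain fractional crossings $e_1,\dots,e_r$ such that the sets $X_j=X(e_j)$ have the following properties. This fixes $M$.
\begin{itemize}
\item[(i)] The $X_j$ are disjoint.
\item[(ii)] A region incident to some $X_j$ is either incident to all of them, or is incident to only one and is not a hub. We call these regions \textit{common} and \textit{private} respectively.
\item[(iii)] There are bijections $X_1\to X_j$ that take $e_1$ to $e_j$ and preserve the entries of $A$. They extend to the incident regions, fixing the common ones and preserving the tail, head, left and right of each edge.
\end{itemize}

\textit{Step 2: each cluster contains a block of a minor.} Form the planar graph $H$ from $G$ by contracting $X_2$ and deleting $X_3$. We claim that a vector $z$ supported on $X_1$ is a flow of $H$ exactly when it is balanced at the private black regions. Likewise, it is a cut of $H$ exactly when it is balanced at the private white regions.

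The conditions are necessary, since private regions of $X_1$ meet neither $X_2$ nor $X_3$. For the converse, let $z_j$ be the copy of $z$ on $X_j$. In the first case $z-z_2$ is a flow of $G$ that vanishes on the deleted edges. In the second case $z-z_3$ is a cut of $G$ that vanishes on the contracted edges. This proves the claim.

Let $B_j\subset X_j$ be the support of $Ae_j$. For $f\in B_1$, the vector $Af$ is supported on $X_1$. By the claim it is a cut of $H$, and $Af-f$ is a flow of $H$. Hence $Af=\pi f$. By Lemma \ref{Block}, $B_1$ is a block of $H$ whose number of spanning trees is divisible by $5$.

\smallskip
\textit{Step 3: the block is a visible tangle.} The edges of $B_1$ are connected to one another through private black regions, since otherwise the claim would split the flows of a block. The same holds for private white regions. The incidence graph of crossings and regions is planar. If $B_1$ were incident to three common regions, then $B_1,B_2,B_3$ would give a $K_{3,3}$ minor of that graph. So $B_1$ is incident to at most two common regions.

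Suppose it is incident to at most one of each color. A vector that is balanced at all but one region of a color is balanced at that region too. So the flows and cuts of the block $B_1$ are flows and cuts of $G$. They span $\RR^{B_1}$, which is impossible because $G$ is 2-connected. Hence $B_1$ is incident to exactly two common regions $s,t$, and they have the same color. The situation is symmetric in the colors, so assume they are black.

Let $v$ be a private black region incident to $B_1$. The edges of $B_1$ at $v$ form a cut of $H$. All white regions incident to $B_1$ are private, so these edges form a cut of $G$. As $G$ is 2-connected, they are all the edges at $v$. Thus $B_1$ meets the rest of $G$ only in $s$ and $t$, and $B_1-\{s,t\}$ is connected. So $B_1$ is the Tait graph of a tangle $U_1$ in $D$, with $s$ above it and $t$ below it. Identifying $s$ with $t$ gives the Tait graph of $\widehat U_1$, which has the same flows as the block. Hence $5$ divides the determinant of $\widehat U_1$.

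\smallskip
\textit{Step 4: the alternating sum.} The same argument applies to every $B_j$, with the same $s$ and $t$. After renumbering, $D$ is a cyclic sum
$$U_1+W_1+U_2+W_2+\dots+U_r+W_r.$$
Each end of an irregular piece lies in at most two of the tangles $U_j+W_j+U_{j+1}$. Since $r>2C$, one of these tangles contains no such end, say the one with $j=1$. Its diagram is connected because $D$ is prime. It therefore lies in a single piece of our good run, contains no dealternator, and is alternating.

Take $R_1=U_1$, $R_2=W_1+U_2$, $R_3=W_2+U_3$, and let $R_4$ be the rest. Each $\widehat R_i$ has some $\widehat U_j$ as a connected summand, so its determinant is divisible by $5$. This is a visible alternating sum.
\end{proof}

\begin{remark}
The constant $\kappa$ is effective but very small, and we have not tried to improve it. The proof uses the fact that the dealternators are crossings of a single diagram that becomes alternating. It gives no bound for the alternation number, where the crossing changes need only produce an alternating knot.
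\end{remark}

\end{document}
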